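# Frequency law for spiral unpinning in the Belousov-Zhabotinsky reaction under a circularly polarized electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the field needed to unpin a chemical spiral wave scales with the frequency $\omega$ of a circularly polarized electric field. The existing theory postulates a frequency-independent threshold. Working with the full Oregonator equations, we prove that for any stable pinned spiral the threshold lies between two constant multiples of $1+|\omega|$, at all frequencies and for both senses of rotation. Every field strength therefore has an upper cut-off frequency. We also derive the exact limiting dynamics for fields proportional to $\omega$. The obstacle is enlarged, the kinetics become nonlocal, and for unequal mobilities a tip crosses the obstacle boundary before the ionic orbits reach the size of the obstacle.

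---

Spiral waves occur in many excitable media, and the Belousov-Zhabotinsky (BZ) reaction is the standard laboratory system for studying them. Some of its key species are ions, so an electric field transports them and makes a free spiral drift [1,2].

A spiral that meets an inert obstacle can attach to it and circulate indefinitely. In cardiac models, a circularly polarized electric field (CPEF) releases such a wave by exciting new waves at the obstacle [3]. In the BZ reaction the field acts by advection, and a static field releases the wave once it exceeds a threshold [4,5].

Amrutha *et al.* [6] demonstrated chemical unpinning with a CPEF for pacing ratios $p=\omega/\omega_s$ between 0.25 and 3, where $\omega_s$ is the spiral frequency. They explained the unpinning phases by assuming that the tip leaves when the field component along its motion reaches a fixed value. Sebastian *et al.* [7] extended this rule to counter-rotating fields. The rule predicts unpinning at arbitrarily high frequency with the same field strength. Reference [6] reports no cut-off, although it notes that the first chance to unpin is sometimes missed under extreme pacing.

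To our knowledge, the frequency dependence of the threshold has not been derived from the reaction-diffusion equations. Response-function theory describes the phase locking of free spirals in a weak CPEF [8]. Classical averaging treats fast forcing of bounded amplitude [9], and Levenshtam's extension allows amplitudes of order $\omega^{1/2}$ [10]. In this paper we show that the threshold has order $\omega$, beyond these regimes, and we obtain the limiting dynamics on that scale.

We use the two-variable Oregonator model of Ref. [6],

$$
\mathcal L_ju_j\equiv\partial_tu_j-D_j\nabla^2u_j-M_j\vec E(t)\cdot\nabla u_j=F_j(u),\qquad j=1,2,\tag{1}
$$

$$
F_1=\frac1\epsilon\Big[u_1(1-u_1)-fu_2\frac{u_1-q}{u_1+q}\Big],\qquad F_2=u_1-u_2 .\tag{2}
$$

Here $u_1$ is the activator, $u_2$ is the catalyst, $D_j,\epsilon,f>0$, $0<q<1$, and $M_j\ne0$. We write $M_+$ and $M_-$ for the larger and smaller of $|M_1|,|M_2|$. In complex notation the CPEF is $\vec E=E_0e^{i\omega t}$, with $\omega$ of either sign.

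The medium is the annulus $\Omega=\{R<|x|<L\}$ with $L\ge3R$. We impose $\partial_\nu u_j=0$ on both walls, where $\nu$ points out of the medium, and we call the circle $|x|=R$ the rim.

The kinetics point inward on the sides of the square $[q,1]^2$, so this square is invariant in any field. All states are continuous with values in it, and distances are measured in the maximum norm. We modify $F$ outside the square to make it smooth with compact support, and denote its Lipschitz constant by $\Lambda$.

A *tip* is a point where $u=\bar u$, for a fixed reference value $\bar u$ with $F(\bar u)\ne0$. A state is *pinned* if it has no tip in $\bar\Omega$ and $u-\bar u$ has nonzero winding number around the rim. This winding number can change only when a tip lies on the rim.

Our one hypothesis is that there is a stable pinned wave to begin with. Precisely, the zero-field flow $S_t$ has a pinned rotating wave whose orbit $\mathcal S$ satisfies, for some $\delta_0>0$,

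$$
\sup\{\operatorname{dist}(S_tg,\mathcal S):\operatorname{dist}(g,\mathcal S)\le\delta_0\}\to0\qquad(t\to\infty).\tag{3}
$$

The field is switched on at $t=0$, with the state on $\mathcal S$. We define two thresholds:

- $E_{\rm un}(\omega)$ is the infimum of the amplitudes for which a tip appears on the rim, at some time and for some initial phase.
- $E_{\rm ann}(\omega)$ is the infimum of the amplitudes above which every solution becomes spatially uniform as $t\to\infty$.

They mark the first possible detachment and the complete annihilation of the wave, so intermediate notions of unpinning lie between them. Our main result is that there are constants $c,C>0$ such that

$$
\boxed{\,c(1+|\omega|)\le E_{\rm un}(\omega)\le E_{\rm ann}(\omega)\le C(1+|\omega|)\quad\text{for all real }\omega.\,}\tag{4}
$$

In detail, we prove four statements.

**(i) A field of small impulse never unpins, however strong it is.** For a smooth field of any waveform, let

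$$
I(\vec E)=\sup_{0\le t-s\le1}\Big|\int_s^t\vec E\,dt'\Big|.
$$

For every $m>0$ there is $I_*>0$ such that $I(\vec E)\le I_*$ keeps the solution within distance $m$ of $\mathcal S$ for all time.

**(ii) A field linear in the frequency annihilates the wave.** For every $\lambda\in(0,1)$ there is $b_0$ such that, if $M_-E_0\ge\max(b_0,L|\omega|/\lambda)$, every solution becomes uniform at an exponential rate of at least $c\sqrt{E_0}$. In particular, $\limsup_{|\omega|\to\infty}E_{\rm ann}/|\omega|\le L/M_-$.

**(iii) Fast fields have an exact limit.** Fix $\rho=E_0/|\omega|<R/M_+$. As $\omega\to+\infty$, the solution is described on finite time intervals by the autonomous system (10) below. The limit $\omega\to-\infty$ is its mirror image.

**(iv) Detachment occurs on the scale of the obstacle.** If $M_1\ne M_2$, then

$$
\limsup_{|\omega|\to\infty}\frac{E_{\rm un}(\omega)}{|\omega|}\le\rho_1<\frac R{M_+},\tag{5}
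$$

where $\rho_1$ is given by Eq. (12). It does not depend on the kinetics, the diffusion coefficients or the dish size.

Equation (4) follows from (i) and (ii). Choose $m$ so small that every state within $m$ of $\mathcal S$ is pinned. A CPEF has

$$
I(\vec E)\le E_0\min(1,2/|\omega|)\le\frac{3E_0}{1+|\omega|},
$$

so (i) gives the first inequality. It also shows that *no unpinning occurs for $|\omega|\ge2E_0/I_*$*. Statement (ii) gives the last inequality.

For the middle one, suppose that the solution becomes uniform and no tip ever lies on the rim. The winding number stays nonzero, so each $u_j$ always takes the value $\bar u_j$ somewhere. Hence $u\to\bar u$ uniformly. But some $F_j(\bar u)$ is nonzero, and the maximum principle then makes $u_j$ drift without bound, a contradiction.

The proofs use the frame that moves with each species, as in the Kramers-Henneberger treatment of atoms in fast fields [11]. Let $\dot z_j=M_j\vec E$ and $y=x+z_j(t)$. Then $\mathcal L_j=\partial_t-D_j\nabla_y^2$, and the field only moves the walls. That small wall displacements have a small effect on diffusion is familiar from the theory of reflected Brownian motion [12]. We need a version of this fact that holds for the nonlinear system and for all time.

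We drop the index $j$ when only one species is involved. Suppose that $|z|\le a<R$, and put $h(y)=K\big(|y|-\tfrac{R+L}2\big)^2$. On either wall $y\cdot x/|x|\ge R-a>0$. Thus $\partial_\nu h\ge1$ for large $K$, while $|\mathcal Lh|\le C$ independently of the field strength. Comparison with $\eta(1+h+Ct)+\int_0^tk$ gives

$$
\mathcal Le\le k(t),\quad\partial_\nu e\le\eta,\quad e(0)\le\eta
\quad\Longrightarrow\quad
e(t)\le C\eta(1+t)+\int_0^tk .\tag{6}
$$

The same function gives uniform smoothing by Bernstein's method. Let $\mathcal Lw=0$, $\partial_\nu w=0$ and $Q=|\nabla w|^2$. Then

$$
\mathcal Lw^2=-2DQ,\qquad\mathcal LQ=-2D|\operatorname{Hess}w|^2,\qquad
\partial_\nu Q=\begin{cases}2Q/R,&|x|=R,\\-2Q/L,&|x|=L.\end{cases}\tag{7}
$$

With $\phi=e^{-2h/R}$ we get $\partial_\nu(\phi Q)\le0$. Since $|\nabla Q|\le2|\operatorname{Hess}w|\sqrt Q$, we also get $\mathcal L(\phi Q)\le CQ$. For a large constant $A$, the function $t\phi Q+Aw^2$ is therefore a subsolution on $0<t\le1$, and

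$$
\|\nabla w(t)\|\le Ct^{-1/2}\|w(0)\|.
$$

Apply this in Duhamel's formula on $[t-1,t]$. If $I(\vec E)\le R/(2M_+)$, every solution of Eq. (1) obeys one fixed gradient bound for $t\ge1$. It thus lies in a compact set $\mathcal K$ that does not depend on the field. We enlarge $\mathcal K$ to contain $\mathcal S$.

Next we show that, for any $T,\eta>0$ and sufficiently small $I(\vec E)$,

$$
\|u(t)-S_tu(0)\|\le\eta\qquad\text{for }0\le t\le T,\ u(0)\in\mathcal K.\tag{8}
$$

Both flows have Lipschitz constant $e^{\Lambda T}$. By compactness it suffices to treat finitely many smooth initial states satisfying the boundary condition. For each of them, $U=S_tu(0)$ belongs to the parabolic Hölder class $C^{5/2,5/4}$ [13], and we extend it beyond $\Omega$ in that class.

Put $W_j(x,t)=U_j(x+z_j(t),t)$ with $z_j(0)=0$, so that $|z_j|\le M_+(T+1)I$. The advection term cancels exactly, leaving

$$
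\mathcal L_jW_j-F_j(W)=O(I^{1/2}),\qquad\partial_\nu W_j=O(I),\qquad W-U=O(I).
$$

Equation (6), applied to $\pm(u_j-W_j)$, and Gronwall's inequality give $\|u-U\|=O(I^{1/2})$. This proves Eq. (8).

By Eq. (3) and the Lipschitz bound, there is $\delta\in(0,\min(m,\delta_0))$ such that zero-field orbits starting within $\delta$ of $\mathcal S$ stay within $m/2$. Choose $T\ge1$ so that they are within $\delta/2$ at time $T$, and take $\eta=\delta/2$ in Eq. (8). A forced solution that starts in $\mathcal K$ within $\delta$ of $\mathcal S$ stays within $m$ up to time $T$. At that time it is again in $\mathcal K$ and within $\delta$ of $\mathcal S$. Iteration proves (i).

Statement (ii) rests on a different mechanism. When $|M|E_0>L|\omega|$, the field flushes the dish before it has turned, and the concentration is inherited from one point of the outer wall. The difficulty is the stagnation point on the obstacle, which only diffusion can clear. Section I of the supplementary material gives the proof.

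To state (iii) precisely, take $\omega>0$ and set

$$
\vartheta=\omega t-\pi/2,\qquad z_j=M_j\rho e^{i\vartheta},\qquad a_j=|M_j|\rho<R.
$$

In the frame of species $j$, the walls never enter the annulus $A_j=\{R+a_j\le|y|\le L-a_j\}$. The wall of radius $B\in\{R,L\}$ sweeps the layer $B-a_j\le|y|\le B+a_j$. Let $\Pi_j$ be the identity on $A_j$, and in each layer put

$$
\Pi_j(re^{i\theta})=\bar r\,e^{i[\theta-\Theta_j(r)]},\quad
\Theta_j(r)=\Big|\int_r^{\bar r}\tan\gamma(r')\frac{dr'}{r'}\Big|,\quad
\gamma(r)=\arccos\frac{r^2+B^2-a_j^2}{2rB},\tag{9}
$$

where $\bar r$ is the radius of the adjacent edge of $A_j$. The limiting system is

$$
\partial_tU_j=D_j\nabla^2U_j+\frac1{2\pi}\int_0^{2\pi}
F_j\Big(\big[U_k\big(\Pi_k(y+(M_k-M_j)\rho e^{i\vartheta}),t\big)\big]_{k=1,2}\Big)\,d\vartheta
\quad\text{in }A_j,\tag{10}
$$

with $\partial_rU_j=0$ on $\partial A_j$ and $U_j(y,0)=u_j(y-z_j(0),0)$. Its reaction term is Lipschitz in the maximum norm, so it has a unique global solution. Section II proves that, for any initial state and any $0<t_0<T$,

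$$
\sup_{x\in\bar\Omega,\ t_0\le t\le T}\big|u_j(x,t)-U_j\big(\Pi_j(x+z_j(t)),t\big)\big|\to0\qquad(\omega\to\infty).\tag{11}
$$

A fast field thus has three effects.

1. Species $j$ sees an obstacle of radius $R+a_j$. For equal mobilities, Eq. (10) is exactly the field-free model on the narrower annulus.
2. Away from the walls, each species reacts with the average of the other over a circle of radius $|M_1-M_2|\rho$, because the cross terms in Eq. (2) are linear. This average multiplies a mode of wave number $k$ by $J_0(|M_1-M_2|\rho k)$.
3. The pattern in the swept layer is twisted by the angle $\Theta_j$, which diverges as $a_j\to R$.

Unequal mobilities give unequal twists, and a large mismatch forces the contours $u_1=\bar u_1$ and $u_2=\bar u_2$ to meet on the rim. Section III shows that this happens whenever

$$
|\tau_1-\tau_2|>6,\qquad
\tau_j=\operatorname{sgn}(M_j)\Big[\big(1-M_j^2\rho^2/R^2\big)^{-1/2}-1\Big].\tag{12}
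$$

If $M_1\ne M_2$, the left side diverges as $\rho\uparrow R/M_+$. The number $\rho_1$ in Eq. (5) is the infimum of the values of $\rho$ satisfying Eq. (12).

In summary, the unpinning threshold of the Oregonator model has exact order $1+|\omega|$. At high frequency the controlling quantity is the ionic displacement $|M|E_0/|\omega|$. No fixed threshold on the instantaneous field can hold at all pacing ratios. The resulting cut-off is an upper one, whereas the cardiac mechanism requires a frequency above a minimum [3].

These results do not conflict with the data of Ref. [6]. For the simulation parameters quoted there ($E_0\simeq0.6$, $R=0.5$, spiral period 1.77), $\rho$ is still about $0.11R$ at $p=3$. The tangential-field rule may well describe that range.

Our analysis has limits. The constant $c$ in Eq. (4) depends on the basin of the pinned wave, and we have not evaluated it. Statement (iv) concerns the first detachment and does not exclude reattachment. Permanent removal is proved only in (ii), where the displacement exceeds the dish radius. Finally, we have assumed a uniform field and zero-gradient walls. Field distortion and ion accumulation at a real bead are outside this model.

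## Supplementary materials

### I. Annihilation for $M_-E_0>L|\omega|$

We prove (ii). As in the large-diffusion theorem of Conway, Hoff and Smoller [14], the aim is to make transport flatten the concentrations faster than the reaction can separate them. We write $\operatorname{osc}w=\max w-\min w$.

Fix one species, and put $b=|M|E_0$ and $k=\omega/b$, so that $|k|L\le\lambda<1$. In the frame rotating with $M\vec E$, with polar coordinates $(r,\theta)$ for $x$, the equation $\mathcal Lw=0$ becomes

$$
\partial_tw=\mathcal Aw,\qquad\mathcal A=D\nabla^2+bX,\qquad
X=\cos\theta\,\partial_r-\Big(\frac{\sin\theta}r-k\Big)\partial_\theta .
$$

In this section $b$ is large, and the constants in the linear estimates depend only on $\lambda,R,L,D$.

*A barrier.* We construct a function $\Phi$ such that

$$
0\le\Phi\le C,\qquad\Phi\ge c\ \text{on the rim},\qquad\partial_\nu\Phi\ge0,\qquad
\mathcal A\Phi\le-c\sqrt b\,\Phi+C/b.\tag{S1}
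$$

Choose $0<\theta_0<\theta_1<\pi/2$ with $\sin\theta_0>\lambda$. Divide $\Omega$ into the sectors $\Sigma_+=\{|\theta|\le\theta_1\}$ and $\Sigma_-=\{|\theta-\pi|\le\theta_1\}$ and the remainder $\Sigma_0$. Let $\chi(\theta)\in[0,1]$ be smooth, equal to 1 on $\Sigma_-$ and to 0 on $\Sigma_+$.

Let $N$ be a $C^2$ function with $N(s)=(\cos\theta_0-s)_+^3$ for $s\ge0$, with $N'<0$ for $|s|<\cos\theta_0$, and constant for $s\le-\cos\theta_0$. We have

$$
X\cos\theta=\sin\theta\Big(\frac{\sin\theta}r-k\Big)\ge c\qquad\text{when }|\sin\theta|\ge\sin\theta_0.\tag{S2}
$$

Hence $XN(\cos\theta)\le0$ everywhere, and $XN(\cos\theta)\le-c$ on $\Sigma_0$.

The stagnation streamline is the zero set of

$$
\zeta=\sin\theta-\frac k2\Big(r+\frac{R^2}r\Big).
$$

Direct calculation gives $X\zeta=-\zeta\cos\theta/r$, $|\zeta|\le2$, and $\partial_r\zeta=0$ at $r=R$. Put $Z=(\zeta^2+1/b)^{1/2}$ and

$$
\Phi=\chi\,[\,3-Z+K_1(r-R)^2\,]+(1-\chi)(L-r)^3+K_2N(\cos\theta).
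$$

The first two properties in Eq. (S1) are immediate. On the rim, $\partial_\nu\Phi=3(1-\chi)(L-R)^2\ge0$. On the outer wall, $\partial_\nu\Phi\ge0$ for large $K_1$, because $|\nabla Z|\le C$. We check the last property in each region.

On $\Sigma_-$,

$$
\mathcal AZ=\frac{b\zeta^2|\cos\theta|}{rZ}+\frac{D|\nabla\zeta|^2}{bZ^3}+\frac{D\zeta\nabla^2\zeta}Z,\qquad
|\nabla\zeta|\ge\frac{\cos\theta_1}L .
$$

The first two terms are nonnegative and the third is bounded. The first is at least $c\sqrt b$ if $\zeta^2\ge1/b$, and the second is at least $c\sqrt b$ otherwise. Also $X(r-R)^2\le0$. Thus $\mathcal A\Phi\le-c\sqrt b+C$.

On $\Sigma_0$ we have $|\zeta|\ge\sin\theta_1-\lambda>0$, so the first two terms of $\Phi$ are uniformly bounded in $C^2$. Hence $\mathcal A\Phi\le Cb+K_2(C-cb)\le-b$, if first $K_2$ and then $b$ are taken large.

On $\Sigma_+$, $\Phi$ is a positive combination of the cubes of $\ell=L-r$ and $\ell=(\cos\theta_0-\cos\theta)_+$. By $Xr\ge\cos\theta_1$ and Eq. (S2), each satisfies

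$$
\mathcal A\ell^3\le-cb\ell^2+C\ell\le-c'b\ell^3+C'/b .
$$

Since $\Phi$ is bounded, these three estimates give Eq. (S1).

*The dish without the obstacle.* Let $w^\circ$ solve $\partial_tw^\circ=\mathcal Aw^\circ$ in the disk $|x|<L$, with the Neumann condition and initial values in $[0,1]$. Put $Q=|\nabla w^\circ|^2$. By Eq. (7), $2DtQ+(w^\circ)^2$ is a subsolution, so $Q\le b/(2D)$ at $t=1/b$.

The function $G=e^{2-2x_1/L}\in[1,e^4]$ satisfies $\partial_\nu G+2G/L\ge0$. Since $Xx_1=1-kx_2\ge1-\lambda$, it also satisfies $\mathcal AG\le-cbG$. As $Q$ is a subsolution with $\partial_\nu Q+2Q/L=0$, comparison gives

$$
Q\le Cb\,e^{-cbt}\qquad(t\ge1/b).\tag{S3}
$$

*The dish with the obstacle.* Let $w$ be a Neumann solution in $\Omega$ with initial values in $[0,1]$. Start $w^\circ$ from a continuous extension of the same data. Compare the two in $\Omega$, using $|w-w^\circ|\le1\le C\Phi$ on the rim and the Neumann condition on the outer wall. This gives $|w-w^\circ|\le C(\Phi+Ct/b)$.

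Take $t_1=K/\sqrt b$ with $K$ fixed. By Eq. (S3) there is a constant $\bar w$ such that $|w(t_1)-\bar w|\le C\Phi+o(1)$ as $b\to\infty$, uniformly in the data. By Eq. (S1), $e^{-c\sqrt b\,t}\Phi+Ct/b$ is a Neumann supersolution, so

$$
|w(2t_1)-\bar w|\le Ce^{-cK}+o(1).
$$

This is at most $1/4$ if first $K$ and then $b$ are large. The oscillation is therefore halved in time $2t_1$. By linearity and iteration,

$$
\operatorname{osc}w(t)\le2e^{-\mu t}\operatorname{osc}w(0),\qquad\mu=c\sqrt b.\tag{S4}
$$

*The reaction.* Let $\mu$ be the smaller of the rates of the two species, and let $Y=\max_j\operatorname{osc}u_j$. Since $\operatorname{osc}F_j(u)\le\Lambda Y$, Duhamel's formula gives

$$
Y(t)\le2e^{-\mu t}Y(0)+2\Lambda\int_0^te^{-\mu(t-s)}Y(s)\,ds .
$$

Thus $Y(t)\le2Y(0)e^{-(\mu-2\Lambda)t}$, which proves (ii) for large $b_0$.

### II. The limit $\omega\to\infty$ at fixed $E_0/\omega$

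We prove Eq. (11). Equations (1) and (10) depend on their initial data with Lipschitz constant $e^{\Lambda T}$. By density we may assume that $u_j(\cdot,0)$, written in its own variable $y$, is smooth and has zero radial derivative on $\partial A_j$. The maps $\Pi_j$ are Lipschitz, so $U_j\in C^{5/2,5/4}(A_j\times[0,T])$ by Ref. [13].

Put $\delta=\omega^{-1/4}$, and write $y=re^{i\theta}$. Constants below do not depend on $\omega$. Our comparison functions are $C^1$ in space, with bounded second space derivatives and a bounded time derivative. The maximum principle holds in this class, as one sees by multiplying by the positive part and integrating.

*Geometry of the walls.* For each wall define the signed depth $s$ in its layer, the distance $d$ from it, and its normalized speed of advance $g$. With $\psi=\arg x-\arg z$, these are

| | $s$ | $d$ | $g$ |
|---|---|---|---|
| rim | $R+a-r$ | $\lvert x\rvert-R$ | $\sin\psi$ |
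| outer wall | $r-(L-a)$ | $L-\lvert x\rvert$ | $-\sin\psi$ |

In both cases $d\ge-s$ and $\dot z\cdot\nabla d=a\omega g$. On a wall, the vector $x/|x|$ has polar components $(\cos\gamma,\ a\sin\psi/r)$ in the $y$ frame, and $\sin\gamma=a|\sin\psi|/r$. It follows from Eq. (9) that on that wall

$$
\partial_\nu s=\cos\gamma\ge c,\qquad|\partial_\nu(\theta-\Theta)|=2a\,g_+/r^2.\tag{S5}
$$

Thus $U\circ\Pi$ satisfies the boundary condition exactly wherever the wall recedes.

In the inner layer $s>0$, the medium never meets the ray through $z$. In the outer layer it never meets the ray through $-z$. The angle $\alpha=\arg(\pm z)-\theta\in(0,2\pi)$ is therefore smooth on the part of the medium in each layer. At fixed $y$ it satisfies $\partial_t\alpha=\omega$, $\nabla^2\alpha=0$ and $\nabla\alpha\cdot\nabla s=0$.

*Approximate solution.* Extend $\Theta$ by zero on $A$. Its derivative is Hölder continuous with exponent $1/2$. Shifting away from $A$ and mollifying on the scale $\delta^2$ gives a smooth $\Theta_\delta$ that vanishes on $A$, with

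$$
\|\Theta_\delta-\Theta\|_{C^1}\le C\delta,\qquad|\Theta_\delta''|\le C/\delta .
$$

Let $\Pi_\delta$ be the corresponding map. The function $U\circ\Pi_\delta$ is $C^1$ across $\partial A$, by the Neumann condition on $U$.

Let $H(y,t,\vartheta)$ be the primitive in $\vartheta$, vanishing at $\vartheta=0$, of the integrand in Eq. (10) minus its mean. It is periodic in $\vartheta$, and both $H$ and $\partial_\vartheta H$ are Lipschitz in $(y,t)$. Extend $H$ outside $A$ as a constant along radii, and mollify it in $y$ on the scale $\delta$ to obtain $H_\delta$. Set

$$
W=U\circ\Pi_\delta+\omega^{-1}H_\delta(y,t,\vartheta(t)).
$$

On $A$, the second term restores the oscillating part of the kinetics up to $O(\delta)$. Summing over the two walls where appropriate, we obtain

$$
\begin{aligned}
|\mathcal L_jW_j-F_j(W)|&\le C\delta+C\delta^{-1}\mathbf 1_{\{s\ge0\}},\\
|\partial_\nu W_j|&\le C(\delta+g_+)\quad\text{on each wall},\\
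|u_j-W_j|_{t=0}&\le C(\delta+s_+)\le C'(\delta+s_+^2/\delta).
\end{aligned}\tag{S6}
$$

In $F_j(W)$, both components are evaluated at the same laboratory point $x$. We remove the three large errors in Eq. (S6) with three barriers for each wall.

*The swept layer.* Let $\chi$ be a smooth step rising from 0 on $(-\infty,0]$ to 1 on $[1,\infty)$. Let $G$ be smooth and convex, zero on $(-\infty,-2]$, with bounded slope and with $G''\ge1$ on $[-1,1]$. Put

$$
B_1=\delta^4\big[\chi(s/\delta^2)\,\alpha-KG(s/\delta^2)\big].
$$

Then $\mathcal LB_1=\chi-D\alpha\chi''+KDG''+O(\delta^2)$. For large $K$,

$$
\mathcal LB_1\ge\mathbf 1_{\{s\ge-\delta^2\}}-C\delta^2,\qquad|B_1|+|\nabla B_1|\le C\delta^2.\tag{S7}
$$

*The advancing wall.* Choose a smooth $\sigma(g)\ge0$ that vanishes for $g\le\delta$, with $\sigma\ge g-2\delta$, $|\sigma'|\le1$ and $|\sigma''|\le C/\delta$. Put

$$
B_2=\kappa^{-1}e^{-\kappa d}\sigma(g),\qquad\kappa=a\omega\delta/D.
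$$

In the laboratory frame, using $\nabla d\cdot\nabla g=0$,

$$
\mathcal LB_2=e^{-\kappa d}\big[a\omega(g-\delta)\sigma+O(\delta^{-1})\big].
$$

The first term is nonnegative. Where $s<-\delta^2$ we have $d>\delta^2$, so $e^{-\kappa d}\le e^{-c/\delta}$. Hence

$$
\mathcal LB_2\ge-C\delta^{-1}\mathbf 1_{\{s\ge-\delta^2\}}-C\delta,\qquad0\le B_2\le C\delta^3.\tag{S8}
$$

On its own wall, $\partial_\nu B_2=\sigma\ge g_+-2\delta$. On the other wall, $\partial_\nu B_2$ is exponentially small.

*The initial state.* Put $B_3=s_+^2e^{Ks+\alpha-\omega t}$. At fixed $y$ its time derivative vanishes. By Eq. (S5), $K\partial_\nu s+\partial_\nu\alpha\ge0$ for large $K$. Thus

$$
\mathcal LB_3\ge-Ce^{-\omega t},\quad\partial_\nu B_3\ge0,\quad B_3(0)\ge s_+^2,\quad0\le B_3\le Ce^{-\omega t}.\tag{S9}
$$

*Comparison.* Let $\mathcal B_j$ be the sum over both walls of $K_1(B_2+B_3/\delta)+K_2B_1/\delta$, with first $K_1$ and then $K_2$ large. By Eqs. (S6)–(S9), the function $e=\pm(u_j-W_j)-\mathcal B_j$ satisfies

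$$
\mathcal L_je\le\Lambda\|u-W\|+C\delta+C\delta^{-1}e^{-\omega t},\qquad\partial_\nu e\le C\delta,\qquad e(0)\le C\delta .
$$

Equation (6) and Gronwall's inequality now give

$$
\|u(t)-W(t)\|\le C\big(\omega^{-1/4}+\omega^{1/4}e^{-\omega t}\big),\qquad0\le t\le T.
$$

Since $W-U\circ\Pi=O(\delta)$, Eq. (11) follows.

### III. Unpinning for unequal mobilities

We prove (iv). Nothing below depends on the sense of rotation of the spiral, so by reflection we may take $\omega>0$. Fix $\rho<R/M_+$ satisfying Eq. (12), and fix any initial phase.

*The twist.* Substitute $r^2=a^2+R^2+2aR\cos\psi$ in Eq. (9). This gives

$$
\Theta(R-a)=\int_0^\pi\Big[\frac R{R+a\cos\psi}-\frac{R(R+a\cos\psi)}{r^2}\Big]d\psi
=\frac\pi{\sqrt{1-a^2/R^2}}-\pi ,\tag{S10}
$$

since the second fraction is the derivative of $\arg(a+Re^{i\psi})$.

For a rim point $x=Re^{i(\vartheta+\varphi)}$ we have $\Pi_j(x+z_j)=(R+a_j)e^{i[\vartheta+P_j(\varphi)]}$, with the continuous function

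$$
P_j(\varphi)=\arg(M_j\rho+Re^{i\varphi})-\Theta_j(|M_j\rho+Re^{i\varphi}|).
$$

By Eq. (S10), $P_j(\pi)-P_j(0)=\pi-\pi\tau_j$. Condition (12) therefore implies that the range of $P=P_2-P_1$ is longer than $6\pi$.

*Sign changes.* At $t=0$, the circle $|y|=R+a_j$ is a loop in $\bar\Omega$ around the obstacle. The initial state is pinned, so $U_j-\bar u_j$ takes both signs on this circle. By continuity the same holds at every sufficiently small time $t_0>0$. Fix such a time and put

$$
V_j(\beta)=U_j\big((R+a_j)e^{i\beta},t_0\big)-\bar u_j .
$$

Choose $\beta_j^-<\beta_j^+<\beta_j^-+2\pi$ with $V_j(\beta_j^-)<0<V_j(\beta_j^+)$. The interval $[\beta_2^--\beta_1^+,\ \beta_2^+-\beta_1^-]$ is shorter than $4\pi$. After shifting $\beta_2^\pm$ by a common multiple of $2\pi$, we can therefore find $\varphi^\pm$ with

$$
P(\varphi^-)=\beta_2^--\beta_1^+,\qquad P(\varphi^+)=\beta_2^+-\beta_1^- .
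$$

*A tip on the rim.* Consider the rectangle of pairs $(\beta,\varphi)$ with $\beta_1^-\le\beta\le\beta_1^+$ and $\varphi$ between $\varphi^-$ and $\varphi^+$. To each pair assign the rim point labelled by $\varphi$, at the time defined by $\vartheta(t)+P_1(\varphi)=\beta+2\pi n$. The integer $n$ is the same for the whole rectangle and is chosen so that $t=t_0+O(1/\omega)$. With $\beta'=\beta+P(\varphi)$, Eq. (11) gives, uniformly on the rectangle,

$$
u_1-\bar u_1=V_1(\beta)+o(1),\qquad u_2-\bar u_2=V_2(\beta')+o(1).
$$

Define

$$
\Psi=u_2-\bar u_2+K\big[(\beta'-\beta_2^+)_+-(\beta_2^--\beta')_+\big].
$$

By continuity of $V_2$, for a large fixed $K$ and all large $\omega$ we have $\Psi>0$ whenever $\beta'\ge\beta_2^+$ and $\Psi<0$ whenever $\beta'\le\beta_2^-$. In particular, $\Psi$ has opposite signs on the sides $\varphi=\varphi^\pm$. Also $u_1-\bar u_1$ has opposite signs on the sides $\beta=\beta_1^\pm$.

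By the Poincaré-Miranda theorem the two functions have a common zero. There $\beta_2^-<\beta'<\beta_2^+$, so the added term vanishes and $u=\bar u$. A tip thus lies on the rim for all large $\omega$, which proves Eq. (5).

### IV. Other obstacle geometries and reaction models

Statement (i), and with it the cut-off, holds more generally. The medium may be any bounded smooth domain in any dimension. The diffusion term may be $\nabla\cdot(D_j(x)\nabla u_j)$ with smooth $D_j>0$. There may be any number of species with any mobilities, including zero, provided the kinetics are smooth and have a bounded invariant box. The set $\mathcal S$ may be any compact invariant set satisfying Eq. (3).

Only two changes to the proof are needed. First, take for $h$ a smooth nonnegative function with $\partial_\nu h=2$ on $\partial\Omega$, so that $\partial_\nu h(x+z)\ge1$ for small $|z|$. Second, replace the last two relations in Eq. (7) by

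$$
\mathcal LQ\le-D|\operatorname{Hess}w|^2+CQ,\qquad\partial_\nu Q\le CQ,
$$

and use the weight $\phi=e^{-Ch}$. The boundary inequality follows by differentiating $\partial_\nu w=0$ along the boundary. The residual in the proof of Eq. (8) remains $O(I^{1/2})$, and the iteration is unchanged.

This covers noncircular obstacles, and obstacles represented by a smooth patch of low diffusivity like the one used in Ref. [6]. It also covers the three-variable Oregonator considered there, for which $[q,1]^2\times[0,f/(2q)]$ is invariant.
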